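\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{conv}[thm]{Convention}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\dom}{dom}
\newcommand\s{\subseteq}

\title[Trivial $C$-sequences and full vanishing levels]
{Trivial $C$-sequences and full vanishing levels from a product of Cohen forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Rinot, You and Yuan that the triviality of all
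$C$-sequences over an inaccessible $\kappa$ is compatible with a $\kappa$-Souslin tree
that has vanishing branches at every limit level.
The model lies inside an extension by an Easton product of Cohen forcings,
and the tree is a generic translate of the binary tree of the ground model.
\end{abstract}
\maketitle

\section{Introduction}
Todor\v{c}evi\'c \cite{Tod} characterized weak compactness by means of $C$-sequences,
and Lambie-Hanson and Rinot \cite{LHR} turned this characterization into a numerical invariant,
the \emph{$C$-sequence number} $\chi(\kappa)$.
Its value is $0$ at the weakly compact cardinals.
The next value, $1$, is attained in Kunen's model \cite[\S3]{Kun},
where $\kappa$ carries a Souslin tree and becomes weakly compact once we force with that tree.

The set $V(T)$ of \emph{vanishing levels} of a $\kappa$-Souslin tree $T$ measures incompactness.
It was introduced by Rinot and Shalev \cite{RS}, who obtained guessing principles from it.
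Rinot, Yadai and You \cite[Theorem~E]{RYaY} showed that $V(T)$ may contain every nonzero limit ordinal
below an inaccessible $\kappa$ with $\chi(\kappa)=\omega$.
Rinot, You and Yuan \cite{RYY} then lowered $\omega$ to the optimal value.
The purpose of this paper is to give a simpler proof of their result.

\begin{mainthm}[Rinot--You--Yuan]
If $\kappa$ is weakly compact, then all of the following hold in some forcing extension:
\begin{enumerate}
\item $\kappa$ is strongly inaccessible;
\item $\chi(\kappa)=1$;
\item some $\kappa$-Souslin tree $T$ satisfies $V(T)=\acc(\kappa)$.
\end{enumerate}
\end{mainthm}

The proof in \cite{RYY}, which is the only earlier one known to us,
forces a tree together with a mutually exclusive ascent path, and defines a second poset from that path.
It establishes strategic closure for the two-step iteration,
and the chain condition of the second poset by two nested sealing constructions.
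It then iterates these posets below $\kappa$ and lifts an elementary embedding in two stages,
using a master condition.

We use none of this machinery.
Add a Cohen function $c_\lambda:\lambda\rightarrow2$ for each infinite regular $\lambda<\kappa$
by an Easton \emph{product}, and let $b:\kappa\rightarrow2$ be the diagonal of these functions.
With addition taken modulo $2$, our tree is
$$T:=\{(b\restriction\alpha)+x\mid \alpha<\kappa,\ x\in{}^\alpha2\cap V\}.$$
Adding one and the same ground model function to all the $c_\lambda$'s produces another generic object.
We pass to the intermediate model $W$ given by the Boolean values that are invariant under these translations.
It contains $T$, and the three properties we need have the following explanations.
\begin{itemize}
\item The $c_\lambda$'s are new while their proper initial segments are old.
This gives vanishing branches at all limit levels.
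\item Every node of $T$ lies on a translate of $b$, and all translates give rise to the same $W$.
So the $\kappa$-cc of the product bounds the heights in any antichain of $T$ that lies in $W$.
\item The product is $\kappa$-cc and preserves weak compactness.
So every $C$-sequence is trivialized by a club from $V$, and such a club belongs to $W$.
\end{itemize}

The idea of finding a Souslin tree in a model intermediate to a Cohen extension is Kunen's \cite{Kun}.
The way we derive $\chi(\kappa)\le1$ from an embedding and a chain condition is the known one;
see \cite[\S2.3 and \S4]{RYY}.
Flipping the bits of Cohen generics goes back to Feferman \cite{Fef},
and the general theory of intermediate models is developed in \cite{Gri}.
Functions that are new but have old initial segments are called \emph{fresh}; see \cite{Ham,FKW}.
Lemmas \ref{cc} and \ref{lift} are standard arguments, included for completeness.
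What is new here, as far as we know, is the choice of $T$ and $W$ and the proof of Lemma~\ref{souslin}.
We note that the posets of \cite{RYY} also provide an ascent path and make sense at successor cardinals.
These features are not part of the Main Theorem, and we do not address them.

\subsection{Organization of this paper}
Section~\ref{prelim} fixes terminology and lists the textbook facts that we quote.
Section~\ref{tree} constructs $W$ and $T$, assuming only that $\kappa$ is Mahlo.
Section~\ref{wc} brings in weak compactness and completes the proof.

\section{Preliminaries}\label{prelim}
Throughout, $\kappa$ is a regular uncountable cardinal, and \emph{inaccessible} means strongly inaccessible.
We write $\reg(\kappa)$ for the set of infinite regular cardinals below $\kappa$,
and $\acc(\kappa)$ for the set of nonzero limit ordinals below $\kappa$.

\subsection{Trees and vanishing levels}
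Binary trees will suffice.
Let $T\s{}^{<\kappa}2$ be closed under initial segments and ordered by inclusion.
Put $T_\alpha:=T\cap{}^\alpha2$ and $T\restriction\alpha:=T\cap{}^{<\alpha}2$.
For a limit ordinal $\alpha\le\kappa$, we identify an \emph{$\alpha$-branch} with its union,
a function $z:\alpha\rightarrow2$ all of whose proper initial segments are in $T$.
It is \emph{vanishing} iff $z\notin T$.
We call $T$ a \emph{$\kappa$-tree} iff $0<|T_\alpha|<\kappa$ for all $\alpha<\kappa$,
and a \emph{$\kappa$-Souslin tree} iff in addition it has neither a $\kappa$-branch nor an antichain of size $\kappa$.

\begin{defn}[\cite{RS}]
An ordinal $\alpha\in\acc(\kappa)$ belongs to $V(T)$ iff each node of $T\restriction\alpha$
is an initial segment of a vanishing $\alpha$-branch.
\end{defn}

\begin{conv}
If $s$ and $t$ are binary sequences, then $s+t$ is their pointwise sum modulo $2$,
defined on the shorter of the two domains.
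\end{conv}

\subsection{$C$-sequences}
We call $\langle C_\beta\mid\beta<\kappa\rangle$ a \emph{$C$-sequence over $\kappa$}
iff each $C_\beta$ is a closed subset of $\beta$ having the same supremum as $\beta$.

\begin{defn}[\cite{LHR}]
The \emph{$C$-sequence number} $\chi(\kappa)$ is $0$ for weakly compact $\kappa$.
For any other $\kappa$, it is the least cardinal $\chi$ with the following property:
each $C$-sequence over $\kappa$ admits a cofinal $\Delta\s\kappa$ such that,
for all $\alpha<\kappa$, the set $\Delta\cap\alpha$ is covered by $\chi$ many of the $C_\beta$'s.
\end{defn}

A $C$-sequence is \emph{trivial} iff it admits such a $\Delta$ for $\chi=1$.
Thus $\chi(\kappa)=1$ iff $\kappa$ is not weakly compact and all $C$-sequences over $\kappa$ are trivial.

\subsection{Forcing and embeddings}
A poset is \emph{$\mu$-closed} iff its decreasing sequences of length less than $\mu$ have lower bounds.

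\begin{fact}[see \cite{Jech}]\label{basic}
\leavevmode
\begin{enumerate}
\item A $\kappa$-cc forcing preserves the regularity of $\kappa$.
For each name $\dot\beta$ for an ordinal below $\kappa$, there is a $\gamma<\kappa$ such that $\Vdash\dot\beta<\gamma$.
Each club in $\kappa$ in the extension has a subclub in the ground model.
\item \textup{(Easton's lemma)} If $\mu$ is regular, $\mathbb Q_0$ is $\mu^+$-cc and $\mathbb Q_1$ is $\mu^+$-closed,
then each subset of $\mu$ in an extension by $\mathbb Q_0\times\mathbb Q_1$ lies in the extension by $\mathbb Q_0$.
\end{enumerate}
\end{fact}

A \emph{$\kappa$-model} is a transitive model $M$ of $\mathsf{ZFC}^-$
with $\kappa\in M$, $|M|=\kappa$ and ${}^{<\kappa}M\s M$.
If $\kappa$ is inaccessible, then every $\kappa$-model includes $V_\kappa$.

\begin{fact}[see {\cite[\S9 and \S16]{Cum}}]\label{emb}
\leavevmode
\begin{enumerate}
\item \textup{(Hauser)} If $\kappa$ is weakly compact and $X\in H_{\kappa^+}$,
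then there are $\kappa$-models $M,N$ with $X\in M$ and an elementary $j:M\rightarrow N$ with critical point $\kappa$.
\item \textup{(Silver)} Let $j:M\rightarrow N$ be an elementary embedding of transitive models of $\mathsf{ZFC}^-$.
If $G$ is $\mathbb P$-generic over $M$, $G'$ is $j(\mathbb P)$-generic over $N$, and $j[G]\s G'$,
then $j$ extends to an elementary embedding from $M[G]$ to $N[G']$.
\end{enumerate}
\end{fact}

\section{A Souslin tree from an Easton product}\label{tree}
In this section, $\kappa$ is a Mahlo cardinal of the ground model $V$.
The set $\reg(\kappa)$ is always computed in $V$.
For $\alpha\le\kappa$, let $K_\alpha$ be the group $({}^\alpha2)^V$.

\begin{defn}\label{defP}
Let $\mathbb P$ be the Easton-support product of the Cohen posets ${}^{<\lambda}2$ for $\lambda\in\reg(\kappa)$.
That is, a condition is a function $p$ such that:
\begin{itemize}
\item $\dom(p)\s\reg(\kappa)$, and $p(\lambda)\in{}^{<\lambda}2$ for all $\lambda\in\dom(p)$;
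\item $\dom(p)\cap\mu$ is bounded in $\mu$ for every inaccessible $\mu\le\kappa$.
\end{itemize}
We let $q\le p$ iff $\dom(q)\supseteq\dom(p)$ and $q(\lambda)\supseteq p(\lambda)$ for all $\lambda\in\dom(p)$.
\end{defn}

\begin{lemma}\label{cc}
$\mathbb P$ has the $\kappa$-cc and preserves the inaccessibility of $\kappa$.
\end{lemma}
\begin{proof}
Given $\kappa$ many conditions, index them as $p_\mu$, with $\mu$ ranging over the inaccessibles below $\kappa$.
As $p_\mu\restriction\mu\in V_\mu$, Fodor's lemma gives a stationary set on which $p_\mu\restriction\mu$ is constant.
Pick $\mu<\nu$ in this set with $\dom(p_\mu)\s\nu$.
Then $p_\mu\cup p_\nu$ is a condition extending both.
So $\mathbb P$ has the $\kappa$-cc, and $\kappa$ remains regular.

For an inaccessible $\mu<\kappa$, the part of $\mathbb P$ on the coordinates $\le\mu$ has size $\mu$,
and the part on the remaining coordinates is $\mu^+$-closed.
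By Easton's lemma, $\mu$ has fewer than $\kappa$ many subsets in the extension.
Since such $\mu$ are cofinal in $\kappa$, it follows that $\kappa$ remains a strong limit.
\end{proof}

Let $\mathbb B$ be the Boolean completion of $\mathbb P$.
We identify generic filters on $\mathbb P$ with those on $\mathbb B$, and fix one such filter $G$ over $V$.
For $\lambda\in\reg(\kappa)$, put
$$c_\lambda:=\bigcup\{p(\lambda)\mid p\in G,\ \lambda\in\dom(p)\}.$$
By genericity, $c_\lambda$ is a function from $\lambda$ to $2$ that is not in $V$,
while $c_\lambda\restriction\alpha\in K_\alpha$ for all $\alpha<\lambda$.

\begin{defn}
For $\xi<\kappa$, let $\lambda_\xi$ be the least element of $\reg(\kappa)$ above $\xi$.
Define $b:\kappa\rightarrow2$ via $b(\xi):=c_{\lambda_\xi}(\xi)$, and let $\dot b$ be its canonical name.
Put
$$T:=\{b+x\mid \alpha<\kappa,\ x\in K_\alpha\}.$$
\end{defn}

Thus $T$ is closed under initial segments, and $T_\alpha$ is the coset $(b\restriction\alpha)+K_\alpha$.

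\begin{defn}
In $V$, each $x\in K_\kappa$ induces an automorphism $\pi_x$ of $\mathbb P$, and hence of $\mathbb B$, via
$$\pi_x(p):=\langle p(\lambda)+x\mid\lambda\in\dom(p)\rangle.$$
Let $\mathbb B_0:=\{a\in\mathbb B\mid \pi_x(a)=a\text{ for all }x\in K_\kappa\}$, and let $W:=V[G\cap\mathbb B_0]$.
\end{defn}

Automorphisms respect complements and arbitrary joins, so $\mathbb B_0$ is a complete subalgebra of $\mathbb B$.
Hence $W$ is a forcing extension of $V$ with $W\s V[G]$.
By Lemma~\ref{cc}, $\kappa$ is inaccessible in $V[G]$, and therefore in $W$.

For $x\in K_\kappa$, the filter $G^x:=\pi_x[G]$ is again generic over $V$, and its Cohen functions are the sums $c_\lambda+x$.
From the definitions of $b$ and $\mathbb B_0$, we get
\begin{equation}\label{sym}
\dot b_{G^x}=b+x\qquad\text{and}\qquad G^x\cap\mathbb B_0=G\cap\mathbb B_0.
\end{equation}

\begin{lemma}\label{inW}
$W$ contains the sequence $\langle c_\lambda+b\mid\lambda\in\reg(\kappa)\rangle$, the tree $T$,
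and each individual $c_\lambda$.
\end{lemma}
\begin{proof}
Write $e_\lambda:=c_\lambda+b$.
In $V$, for $\xi<\lambda\in\reg(\kappa)$, let $a_{\lambda,\xi}\in\mathbb B$ be the join of all conditions $p$
for which the bits $p(\lambda)(\xi)$ and $p(\lambda_\xi)(\xi)$ are defined and distinct.
As $\pi_x$ adds $x(\xi)$ to both bits, it permutes these conditions.
So $a_{\lambda,\xi}\in\mathbb B_0$.
Since $e_\lambda(\xi)=1$ iff $a_{\lambda,\xi}\in G$, the sequence $\langle e_\lambda\mid\lambda\in\reg(\kappa)\rangle$ is in $W$.

If $\alpha<\lambda\in\reg(\kappa)$, then $c_\lambda\restriction\alpha\in K_\alpha$,
so $e_\lambda\restriction\alpha$ and $b\restriction\alpha$ lie in the same coset of $K_\alpha$.
Therefore $T_\alpha=(e_{\lambda_\alpha}\restriction\alpha)+K_\alpha$ for all $\alpha<\kappa$,
and this defines $T$ in $W$.
Finally, for $\lambda\in\reg(\kappa)$ we have $b\restriction\lambda\in T\s W$,
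so that $c_\lambda=e_\lambda+(b\restriction\lambda)\in W$.
\end{proof}

We now come to the key point.

\begin{lemma}\label{souslin}
In $W$, $T$ is a $\kappa$-Souslin tree.
\end{lemma}
\begin{proof}
For all $\alpha<\kappa$ we have $|T_\alpha|=|K_\alpha|<\kappa$, so $T$ is a $\kappa$-tree.

Let $A\in W$ be an antichain in $T$, and fix a $\mathbb B_0$-name $\dot A$ for it.
Viewing $\dot A$ as a $\mathbb B$-name, let $\dot\beta$ be a $\mathbb B$-name for the least $\beta<\kappa$
with $\dot b\restriction\beta\in\dot A$, or for $0$ if there is no such $\beta$.
By the $\kappa$-cc, fix $\gamma<\kappa$ such that $\Vdash\dot\beta<\gamma$.

Let $t\in A$.
By extending an element of $K_{\dom(t)}$ with zeros, find $x\in K_\kappa$ such that $t\s b+x$.
By \eqref{sym}, the generic filter $G^x$ interprets $\dot b$ as $b+x$, and it still interprets $\dot A$ as $A$.
Since $A$ is an antichain, $t$ is the only initial segment of $b+x$ in $A$.
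Hence $\dom(t)=\dot\beta_{G^x}<\gamma$.
This shows that $A\s T\restriction\gamma$, so $|A|<\kappa$.

Every node of $T$ has two immediate successors in $T$.
So a $\kappa$-branch $z\in W$ would give rise to the antichain
$\{(z\restriction\alpha){}^\smallfrown\langle1-z(\alpha)\rangle\mid\alpha<\kappa\}\in W$ of size $\kappa$,
which we have just ruled out.
\end{proof}

\begin{lemma}\label{vanish}
In $W$, $V(T)=\acc(\kappa)$.
\end{lemma}
\begin{proof}
Let $\alpha\in\acc(\kappa)$ and $t\in T\restriction\alpha$, say $t=b+x$ with $x\in K_\beta$ and $\beta<\alpha$.
In $V$, let $\lambda$ be the cofinality of $\alpha$,
and fix a strictly increasing cofinal map $f:\lambda\rightarrow\alpha\setminus\beta$.
Define $y:\alpha\rightarrow2$ via
$$y(\xi):=\begin{cases}
x(\xi),&\text{if }\xi<\beta;\\
c_\lambda(i),&\text{if }\xi=f(i);\\
0,&\text{otherwise}.
\end{cases}$$
Each proper initial segment of $y$ is computed from $x$, $f$ and a proper initial segment of $c_\lambda$,
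so it lies in $V$.
On the other hand, $y\notin V$, because $y\circ f=c_\lambda$.
Hence $z:=(b\restriction\alpha)+y$ is a vanishing $\alpha$-branch extending $t$.
By Lemma~\ref{inW}, both $b\restriction\alpha$ and $c_\lambda$ are in $W$, and so $z\in W$.
\end{proof}

\section{One branch away from weak compactness}\label{wc}
From now on, $\kappa$ is weakly compact in $V$.
In particular it is Mahlo, and we keep the objects $\mathbb P$, $G$, $b$, $T$ and $W$ of Section~\ref{tree}.

\begin{lemma}\label{lift}
For every $X\s\kappa\times\kappa$ in $V[G]$, there is a $\kappa$-model $M$ of $V$ with $\mathbb P\in M$ and $X\in M[G]$
such that, in $V[G]$, there is an elementary embedding with critical point $\kappa$ from $M[G]$ to a transitive model.
\end{lemma}
\begin{proof}
Work in $V$.
As $\mathbb P\s V_\kappa$, the set $X$ has a $\mathbb P$-name $\dot X\in H_{\kappa^+}$.
Let $j:M\rightarrow N$ be given by Fact~\ref{emb}(1), with $(\mathbb P,\dot X)\in M$.
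Then $j(\mathbb P)$ is the poset that Definition~\ref{defP} yields in $N$ for the cardinal $j(\kappa)$.
Since $V_\kappa\s N$ and $\kappa$ is inaccessible in $N$,
splitting conditions at $\kappa$ identifies $j(\mathbb P)$ with $\mathbb P\times\mathbb Q$,
where $\mathbb Q$ is the part of $j(\mathbb P)$ on the coordinates $\ge\kappa$.

The poset $\mathbb Q$ is $\kappa$-closed in $N$, and ${}^{<\kappa}N\s N$, so it is $\kappa$-closed in $V$.
As $|N|=\kappa$, we may build a decreasing $\kappa$-sequence in $\mathbb Q$
that meets every dense open subset of $\mathbb Q$ lying in $N$.
It generates a filter $H\in V$ that is $\mathbb Q$-generic over $N$.

Now $G$ is $\mathbb P$-generic over $V$, hence over $N[H]\s V$.
By the product lemma, $G\times H$ is $j(\mathbb P)$-generic over $N$.
For $p\in G$, the condition $j(p)=p$ is identified with $(p,\emptyset)\in G\times H$.
So Fact~\ref{emb}(2), applied in $V[G]$, extends $j$ to an elementary embedding from $M[G]$ to $N[G\times H]$.
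\end{proof}

The Main Theorem is an immediate consequence of the following.

\begin{thm}\label{main}
In the forcing extension $W$, the cardinal $\kappa$ is strongly inaccessible, $\chi(\kappa)=1$,
and $T$ is a $\kappa$-Souslin tree with $V(T)=\acc(\kappa)$.
\end{thm}
\begin{proof}
Everything except for the value of $\chi(\kappa)$ was established in Section~\ref{tree}.
The tree $T$ shows that $\kappa$ is not weakly compact in $W$.
So, given a $C$-sequence $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ in $W$,
we must show that it is trivial there.

Apply Lemma~\ref{lift} to $\{(\beta,\xi)\mid\xi\in C_\beta\}$,
obtaining $j:M[G]\rightarrow N'$ in $V[G]$ with $\vec C\in M[G]$.
The $\kappa^{\text{th}}$ entry $C$ of $j(\vec C)$ is a club in $\kappa$ that lies in $V[G]$.
As $\mathbb P$ has the $\kappa$-cc, there is a club $D\s C$ with $D\in V\s W$.

Let $\alpha<\kappa$.
The set $D\cap\alpha$ belongs to $V_\kappa\s M$, and $j(D\cap\alpha)=D\cap\alpha\s C$.
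Thus $N'$ satisfies that $j(D\cap\alpha)$ is included in some entry of $j(\vec C)$.
By elementarity, there is a $\beta<\kappa$ with $D\cap\alpha\s C_\beta$.
So $D$ witnesses in $W$ that $\vec C$ is trivial.
\end{proof}

The introduction of \cite{RYY} describes an obstacle to resurrecting weak compactness by a $\kappa$-cc forcing:
one has to add at least $\kappa^+$ many branches through the tree.
We close by observing that, in $W$, the tree itself does this.

\begin{cor}
$V[G]$ is an extension of $W$ by forcing with the $\kappa$-Souslin tree $T$.
In $V[G]$, the cardinal $\kappa$ is weakly compact and $T$ has at least $\kappa^+$ many $\kappa$-branches.
\end{cor}
\begin{proof}
By Lemma~\ref{souslin}, a maximal antichain of $T$ in $W$ is included in $T\restriction\gamma$ for some $\gamma<\kappa$,
and then $b\restriction\gamma$ extends one of its elements.
So $b$ is $T$-generic over $W$.
By Lemma~\ref{inW}, $W[b]$ contains $\langle c_\lambda\mid\lambda\in\reg(\kappa)\rangle$, and hence $W[b]=V[G]$.
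The functions $b+x$, for $x\in K_\kappa$, are distinct $\kappa$-branches through $T$.
There are at least $\kappa^+$ of them, as $\mathbb P$ preserves $\kappa^+$.

Since $\kappa$ is inaccessible in $V[G]$, it remains to verify the tree property.
Let $S\in V[G]$ be an abstract $\kappa$-tree with underlying set $\kappa$, and apply Lemma~\ref{lift} to its ordering.
The levels of $S$ are bounded subsets of $\kappa$, so they are fixed by the resulting embedding $j$.
Hence the predecessors of any node on the $\kappa^{\text{th}}$ level of $j(S)$ form a cofinal branch through $S$.
\end{proof}

\end{document}
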